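\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title[Lipschitz regularity from the weak formulation]{Lipschitz regularity for parabolic double phase equations directly from the weak formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local Lipschitz estimate of Sen and Siltakoski for bounded continuous weak solutions to
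\[
\partial_t u-\dv\left(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du\right)=f(z,Du),\qquad 1<p\le q\le p+1,
\]
where $a\ge0$ is Lipschitz in space. We double the space variable in the weak formulation and compare $u(x,t)-u(y,t)$ with one logarithmic barrier. An integration by parts replaces viscosity solutions and the theorem of sums. The argument also gives a stronger result: $a$ need only be measurable in time, $f$ may have natural growth, the H\"older exponent in time is $1/2$ for every $p>1$, and the constant does not involve a modulus of continuity of $u$ when $q=p+1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
This note concerns the equation
\begin{equation}\label{eq:main}
\partial_t u-\dv\left(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du\right)=f(z,Du)\quad\text{in }Q_1:=B_1\times(-1,0),
\end{equation}
where $B_1\subset\R^N$ and $z=(x,t)$. Two questions guide it.
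\begin{itemize}
\item[\textit{Q 1.}] Can a Lipschitz estimate be read off from the weak formulation of \eqref{eq:main}, without passing through viscosity solutions?
\item[\textit{Q 2.}] Does the estimate require any regularity or monotonicity of $a$ in time?
\end{itemize}

Double phase problems go back to Zhikov \cite{Zhi95}. For bounded minimizers and $a\in C^{0,\alpha}$, the regularity theory in the range $q\le p+\alpha$ is due to Colombo and Mingione \cite{CM15}. In the parabolic setting, H\"older continuity of bounded solutions in this range was proved for $p\ge2$ in \cite{KMS25}. Gradient bounds covering coefficients $a=a(t)$ were obtained in \cite{BDM13,Sin15}. Recently Oh \cite{Oh26} removed the restriction on $q-p$ for such coefficients, when $p\geq2$ and $Du\in L^q$.

For coefficients that depend on both $x$ and $t$, the Lipschitz estimate in the range $q\le p+1$ is the main theorem of Sen and Siltakoski \cite{SS25}. To our knowledge theirs is the only proof so far. They first establish a comparison principle by Steklov averaging, which needs $a$ to be almost increasing in time (a related condition appears in \cite{SS26}). From it they deduce that weak solutions satisfy viscosity inequalities. They then apply the Ishii--Lions method \cite{IL90}, which rests on the theorem of sums \cite{CIL92}, once for a H\"older estimate and again for the Lipschitz estimate. Two further barrier arguments give the regularity in time.

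The proof below consists of an energy identity, one comparison lemma and one barrier computation. It uses only standard facts on Sobolev functions and mollifiers. It answers \textit{Q 1} with yes and \textit{Q 2} with no.

\subsection{Main results}
We assume that $a$ is measurable, that $f$ is a Carath\'eodory function, and that for some $\Lambda\geq 1$
\begin{gather}
0\le a\le\Lambda,\qquad |a(x,t)-a(y,t)|\le\Lambda|x-y|,\label{eq:a}\\
|f(z,\xi)|\le\Lambda\left(1+|\xi|^p+a(z)|\xi|^q\right).\tag{G}\label{eq:G}
\end{gather}

\begin{thm}\label{thm:main}
Let $1<p\le q\le p+1$ and assume \eqref{eq:a} and \eqref{eq:G}. If $u$ is a bounded continuous weak solution to \eqref{eq:main} in $Q_1$, then
\[
|u(x,t)-u(y,s)|\le C\left(|x-y|+|t-s|^{1/2}\right)\quad\text{for all }(x,t),(y,s)\in B_{1/2}\times(-1/2,0),
\]
where $C$ depends only on $N$, $p$, $q$, $\Lambda$ and $\osc_{Q_1}u$.
\end{thm}

The next statement is \cite[Theorem 1.1]{SS25} with several hypotheses deleted: continuity and almost monotonicity of $a$ in time and, for $q=p+1$, uniform continuity of $u$ in space.

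\begin{cor}\label{cor:SS}
Let $1<p\le q\le p+1$. Let $a\ge0$ be bounded, measurable and Lipschitz in space, and let $f$ be continuous with
\[
|f(z,\xi)|\le C_f\left(1+|\xi|^{\beta_1}+a(z)|\xi|^{\beta_2}\right),\qquad 1\le\beta_1<p,\quad1\le\beta_2<q.
\]
Put $\alpha=p/(p+q)$ if $p<2$ and $\alpha=1/2$ if $p\ge2$. Then every bounded continuous weak solution to \eqref{eq:main} in $Q_1$ satisfies
\[
|u(x,t)-u(y,s)|\le C\left(|x-y|+|t-s|^{\alpha}\right)\quad\text{in }B_{1/2}\times(-1/2,0),
\]
where $C$ depends only on $N$, $p$, $q$, $\|a\|_{L^\infty}$, $\|Da\|_{L^\infty}$, $C_f$ and $\osc_{Q_1}u$.
\end{cor}

We now describe the method and the origin of its ingredients.

\begin{rem}
(i) To show that $w=u(x,t)-u(y,t)-\Phi(x,y,t)$ is nonpositive, we test the equation in $x$ and in $y$ with $w_+^m$ for large $m$. If $\Phi$ behaves like $|x-y|$, this alone fails, because $D_x^2\Phi$ and $D_y^2\Phi$ have eigenvalues of order $1/|x-y|$. They must be cancelled by the mixed derivative $D_xD_y\Phi$, and in the Ishii--Lions method this is the job of the theorem of sums. Our observation is that $Du(y,t)$ does not depend on $x$. Hence a smooth function of $D_yw$ can be differentiated in $x$, however rough $u$ is, and doing so produces $D_xD_y\Phi$. We have not seen the resulting comparison principle for weak solutions, Lemma \ref{lem:comparison}, elsewhere.

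\medskip\noindent
(ii) Doubling the space variable to bound a gradient goes back to Kruzhkov \cite{Kru67} and Ishii and Lions \cite{IL90}. The matrix $M$ below is a coupling matrix, as in the probabilistic method of \cite{LR86}; see \cite{PP13,AMP25} for its relation to the Ishii--Lions method. Cross terms in doubled variables are also handled by integration by parts in the uniqueness theory of entropy solutions \cite{Car99,CP03}. Logarithmic barriers and rapidly growing test functions are classical tools for natural growth; see \cite{LSU68}.

\medskip\noindent
(iii) Mollifying in space only, and letting the equation supply the time derivative, is an idea of Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS21}. It is the reason why no condition on $a$ in time is needed. The pointwise bound \eqref{eq:jensen} is the usual one for bounded functions; compare \cite{BGS22} and \cite[Section 3]{SS25}. The estimate in time follows Kruzhkov \cite{Kru70}.

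\medskip\noindent
(iv) As in \cite{SS25}, continuity of $u$ is a hypothesis. That paper also studies the equivalence of weak and viscosity solutions, which we neither use nor address.
\end{rem}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation.
\item Section \ref{sec:comparison} proves the energy identity and the comparison principle.
\item Section \ref{sec:lip} constructs the barrier and derives the spatial estimate.
\item Section \ref{sec:time} treats the time variable and finishes the proofs, and Section \ref{sec:multi} comments on equations with more phases.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item $D$ and $\dv$ act in space. Matrices carry the operator norm, and symmetric matrices are ordered as quadratic forms.
\item We put $A(z,\xi):=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$ and $H(z,\xi):=|\xi|^p+a(z)|\xi|^q$.
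\item Given $u$, we write $\bA:=A(\cdot,Du)$, $\bH:=H(\cdot,Du)$, $F:=f(\cdot,Du)$ and $\omega:=\osc_{Q_1}u$.
\item A subscript $h\in(0,1)$ on $u$, $\bA$, $\bH$ or $F$ denotes convolution \emph{in space only} with the standard mollifier supported in $\overline B_h$.
\end{itemize}

\begin{defn}[Bounded weak solutions]
A function $u\in L^\infty(Q_1)$ with a weak spatial gradient is a \emph{weak solution} to \eqref{eq:main} if $\bH\in L^1(Q_1)$ and $\partial_tu-\dv\bA=F$ in the sense of distributions in $Q_1$.
\end{defn}

This is the notion used in \cite{SS25}. Note that $\bA$ and $F$ are integrable by \eqref{eq:a} and \eqref{eq:G}. Consequently $u_h$ has a locally integrable time derivative, namely
\begin{equation}\label{eq:moll}
\partial_tu_h=\dv\bA_h+F_h\quad\text{in }B_{1-h}\times(-1,0).
\end{equation}
From now on the hypotheses of Theorem \ref{thm:main} are in force. We may assume that $\omega>0$.

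\section{A comparison principle in doubled variables}\label{sec:comparison}

Let $\mathcal O\subset B_1\times B_1\times(-1,0)$ be open and $\Phi\in C^\infty(\mathcal O)$. Set
\[
w(x,y,t):=u(x,t)-u(y,t)-\Phi(x,y,t),\qquad S:=\{(x,y,t)\in\mathcal O:w\ge0\}.
\]
We call $\Phi$ \emph{admissible} if $S$ is compact. The index $1$ refers to the point $(x,t)$ and the index $2$ to $(y,t)$. Thus $A_1(\xi):=A(x,t,\xi)$ and $A_2(\xi):=A(y,t,\xi)$, and likewise for $H_i$ and $F_i$. We also put
\[
\xi_1:=Du(x,t),\quad\xi_2:=Du(y,t),\quad\eta_1:=D_x\Phi,\quad\eta_2:=-D_y\Phi,\quad v_i:=\xi_i-\eta_i,
\]
so that $D_xw=v_1$ and $D_yw=-v_2$. Integrals in this section are taken with respect to $dx\,dy\,dt$.

\begin{lem}[Energy identity]\label{lem:energy}
If $\Phi$ is admissible and $m\ge2$, then
\begin{equation}\label{eq:energy}
m\int_Sw^{m-1}\big(A_1(\xi_1)\cdot v_1+A_2(\xi_2)\cdot v_2\big)=\int_Sw^m\big(F_1-F_2-\partial_t\Phi\big).
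\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1:} Fix an open set $U$ with $S\subset U\Subset\mathcal O$, and let $w_h:=u_h(x,t)-u_h(y,t)-\Phi$. Then $w_h\to w$ uniformly on $\overline U$, and $w<0$ on $\partial U$. For small $h$, the function $(w_h)_+$ therefore has compact support in $U$, and
\[
\int_U(w_h)_+^m\,\partial_tw_h=\frac1{m+1}\int_U\partial_t(w_h)_+^{m+1}=0.
\]
Inserting \eqref{eq:moll} and integrating by parts in $x$ and in $y$ gives
\[
m\int_U(w_h)_+^{m-1}\big(\bA_h(x,t)\cdot D_xw_h-\bA_h(y,t)\cdot D_yw_h\big)=\int_U(w_h)_+^m\big(F_h(x,t)-F_h(y,t)-\partial_t\Phi\big).
\]
We have $\bA_h\to\bA$ and $F_h\to F$ in $L^1_{\rm loc}(Q_1)$. So \eqref{eq:energy} follows once we know that $\bA_h\cdot Du_h\to\bA\cdot Du$ in $L^1_{\rm loc}(Q_1)$ along a sequence $h\to0$.

\textbf{Step 2:} Fix $(x,t)$, and write $\xi:=Du_h(x,t)$ and $b:=\inf_{B_h(x)}a(\cdot,t)$. Since $|\xi|\le c(N)\omega/h$ and $0\le q-p\le1$, we have $h|\xi|^{q-p}\le C$ with $C$ independent of $h$. Hence, for every $x'\in B_h(x)$,
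\begin{equation}\label{eq:jensen}
H(x',t,\xi)\le|\xi|^p+(b+2\Lambda h)|\xi|^q\le C\left(|\xi|^p+b|\xi|^q\right)\le C\,\bH_h(x,t),
\end{equation}
the last step being Jensen's inequality. Young's inequality gives $|\bA(x',t)||\xi|\le\bH(x',t)+H(x',t,\xi)$. Averaging over $x'$ against the mollifier, we obtain
\[
|\bA_h||Du_h|\le C\,\bH_h.
\]
The right-hand side converges in $L^1_{\rm loc}(Q_1)$, and $\bA_h\cdot Du_h\to\bA\cdot Du$ almost everywhere along a sequence. Vitali's theorem gives the required convergence.
\end{proof}

Where $\eta_i\ne0$, we denote by $J_i:=D_\xi A_i(\eta_i)$ the Jacobian matrix of $A_i$ at $\eta_i$. It is symmetric and positive definite.

\begin{lem}[Comparison principle]\label{lem:comparison}
Let $\Phi$ be admissible, with $\eta_1,\eta_2\ne0$ on $S$. Let $M$ be a measurable field of symmetric $N\times N$ matrices such that $M$, $D_xM$ and $D_yM$ are locally bounded in $\mathcal O$. Suppose that for some constant $\theta\in(0,1)$, almost everywhere in $S$,
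\begin{equation}\label{eq:C1}
0\le M\le\theta J_i\qquad(i=1,2)
\end{equation}
and
\begin{equation}\label{eq:C2}
\begin{split}
\mathcal R:={}&\dv_x[A_1(\eta_1)]-\dv_y[A_2(\eta_2)]+2\tr(MD_xD_y\Phi)\\
&+\Lambda\big(2+H_1(\eta_1)+H_2(\eta_2)\big)-\partial_t\Phi\le-1.
\end{split}
\end{equation}
Then $w\le0$ in $\mathcal O$.
\end{lem}

\begin{proof}
The positive constants in this proof may depend on $\Phi$, $M$, $S$, $\theta$ and the data, but not on $m$. Put
\[
E_i:=\big(A_i(\eta_i+v_i)-A_i(\eta_i)\big)\cdot v_i\ge0,\qquad E:=E_1+E_2.
\]

\textbf{Step 1: Two pointwise inequalities.} On the compact set $S$, the lengths $|\eta_i|$ are bounded above and away from zero. Hence $J_i\ge cI$, and $D_\xi A_i$ is continuous near $\eta_i$, both uniformly on $S$. So there is $\delta>0$ such that
\begin{equation}\label{eq:near}
E_i\ge\sqrt\theta\,J_iv_i\cdot v_i\quad\text{whenever }|v_i|\le\delta.
\end{equation}
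Since $\tau\mapsto A_i(\eta_i+\tau v_i)\cdot v_i$ is nondecreasing, it follows that for all $v_i$
\begin{equation}\label{eq:far}
E_i\ge c\,|v_i|\min\{|v_i|,\delta\}.
\end{equation}
Let $T(v):=v/(1+k|v|)$. We claim that for $k$ large enough
\begin{equation}\label{eq:cross}
X:=MT(v_2)\cdot v_1+MT(v_1)\cdot v_2\le\sqrt\theta\,E.
\end{equation}
If $|v_1|,|v_2|\le\delta$, then \eqref{eq:C1} and \eqref{eq:near} give
\[
X\le2|Mv_1\cdot v_2|\le Mv_1\cdot v_1+Mv_2\cdot v_2\le\sqrt\theta\,E.
\]
Otherwise $E\ge c\delta\max_i|v_i|$ by \eqref{eq:far}, while $X\le2k^{-1}|M|\max_i|v_i|$. This proves the claim, and we now fix $k$.

\textbf{Step 2: Integration by parts.} Near $S$, define
\[
V_1:=A_1(\eta_1)+MT(v_2),\qquad V_2:=A_2(\eta_2)+MT(v_1).
\]
The map $T$ is $C^1$, and $T$ and $DT$ are bounded. Moreover, $v_2=Du(y,t)+D_y\Phi$ depends on $x$ only through $\Phi$. So $V_1$ is Lipschitz in $x$ near $S$, uniformly in $(y,t)$. In the same way $V_2$ is Lipschitz in $y$. Therefore
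\[
m\int_Sw^{m-1}V_1\cdot v_1=-\int_Sw^m\dv_xV_1,\qquad m\int_Sw^{m-1}V_2\cdot v_2=\int_Sw^m\dv_yV_2.
\]
Subtracting both identities from \eqref{eq:energy}, we find
\begin{equation}\label{eq:key}
m\int_Sw^{m-1}(E-X)=\int_Sw^m\,Y,\qquad Y:=\dv_xV_1-\dv_yV_2+F_1-F_2-\partial_t\Phi.
\end{equation}

\textbf{Step 3: Conclusion.} Since $|T(v)|+|DT(v)-I|\le C|v|$, the chain rule gives
\begin{align*}
\dv_x[MT(v_2)]&\le\tr(MD_xD_y\Phi)+C|v_2|,\\
-\dv_y[MT(v_1)]&\le\tr(MD_xD_y\Phi)+C|v_1|.
\end{align*}
By \eqref{eq:G} we have $|F_i|\le\Lambda(1+H_i(\xi_i))$. The convexity of $H_i$ and the monotonicity of each phase of $A_i$ yield
\[
H_i(\xi_i)-H_i(\eta_i)\le D_\xi H_i(\xi_i)\cdot v_i\le qE_i+D_\xi H_i(\eta_i)\cdot v_i\le qE_i+C|v_i|.
\]
By \eqref{eq:far}, $|v_i|\le\tau+C(\tau)E_i$ for every $\tau>0$. With \eqref{eq:C2} and a small $\tau$, these bounds give
\[
Y\le\mathcal R+C(|v_1|+|v_2|)+q\Lambda E\le-\tfrac12+CE.
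\]
Inserting this and \eqref{eq:cross} into \eqref{eq:key}, we arrive at
\[
\frac12\int_Sw^m\le\int_Sw^{m-1}\Big(Cw-m(1-\sqrt\theta)\Big)E.
\]
As $w$ is bounded on $S$, the right-hand side is nonpositive for large $m$. Hence $w_+=0$ almost everywhere in $\mathcal O$, and everywhere by continuity.
\end{proof}

\section{Lipschitz regularity in space}\label{sec:lip}

\begin{prop}\label{prop:lip}
There are constants $c_N=c_N(N)$ and $K=K(N,p,q,\Lambda)$ such that
\[
|u(x,t)-u(y,t)|\le c_Ne^{K\omega}|x-y|\quad\text{for all }x,y\in B_{3/4},\ t\in(-1/2,0).
\]
\end{prop}

\begin{proof}
The number $K\ge16$ is chosen at the end. The constants $C$, $C_1$, $C_2$, and those implicit in $O(\cdot)$, depend only on $N,p,q,\Lambda$. In particular they do not depend on $K$.

\textbf{Step 1: The barrier.} Take a smooth $\zeta=\zeta(x,t)\ge0$ that equals $1$ on $B_{3/4}\times(-1/2,0)$ and vanishes when $|x|\ge7/8$ or $t\le-7/8$. Let $c_N$ be a common bound for $\zeta$, $|D\zeta|$, $|D^2\zeta|$ and $|\partial_t\zeta|$. Put
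\[
\Theta:=e^{K\omega},\qquad\rho:=\frac{\zeta(x,t)}{c_NK\Theta},\qquad r:=|x-y|.
\]
For $\varepsilon>0$, define
\[
\Phi:=\frac1K\log\Big(1+\frac r\rho\Big)+\frac\varepsilon{|t|}\quad\text{on }\mathcal O:=\{(x,y,t)\in B_1\times B_1\times(-1,0):r>0,\ \rho>0\}.
\]
On $S$ we have $\varepsilon\le\Phi\le u(x,t)-u(y,t)\le\omega$. Hence $|t|\ge\varepsilon/\omega$ and
\begin{equation}\label{eq:rrho}
r+\rho\le\Theta\rho\le1/K.
\end{equation}
So $(x,t)$ and $(y,t)$ lie in $\overline B_{15/16}\times[-7/8,-\varepsilon/\omega]$, where $u$ is uniformly continuous. Since $u(x,t)-u(y,t)\ge\varepsilon$, the distance $r$ is bounded away from zero on $S$, and by \eqref{eq:rrho} so is $\rho$. Thus $S$ is compact, that is, $\Phi$ is admissible. We may assume that $S\neq\emptyset$, and all estimates in Steps 2--4 are made on $S$.

\textbf{Step 2: Derivatives of the barrier.} Write
\[
P:=\frac1{K(r+\rho)},\qquad e:=\frac{x-y}r,\qquad\Pi:=I-e\otimes e,\qquad\nu:=\frac{D\rho}\rho.
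\]
By \eqref{eq:rrho} we have $1/(K\Theta)\le\rho P$, and therefore
\begin{equation}\label{eq:P}
P\ge1,\qquad KrP\le1,\qquad K|D\rho|\le1,\qquad|D\rho|,\ |D^2\rho|,\ |\partial_t\rho|\le\rho P.
\end{equation}
In particular $|\nu|\le P$ and $|D\nu|\le2P^2$. Differentiating $\Phi$ gives
\[
\eta_1=Pe-rP\nu,\qquad\eta_2=Pe,\qquad\partial_t\Phi=-rP\frac{\partial_t\rho}\rho+\frac\varepsilon{t^2}\ge-P.
\]
Thus $|\eta_1-\eta_2|\le rP^2\le P/16$, and neither $\eta_i$ vanishes. Next,
\[
D_xP=-KP^2(e+D\rho),\qquad D_yP=KP^2e,\qquad D_xe=-D_ye=\Pi/r.
\]
By \eqref{eq:P} this gives $|D_x(rP)|\le3P$, and hence $D_x(rP\nu)=O(P^2)$. It follows that
\begin{equation}\label{eq:hess}
D_y^2\Phi=Z:=\frac Pr\,\Pi-KP^2e\otimes e,\qquad D_x^2\Phi=Z+O(P^2),\qquad D_xD_y\Phi=-Z+O(P^2).
\end{equation}
Note that $|Z|\le P/r$.

\textbf{Step 3: Choice of $M$.} Let $\sigma:=P^{p-2}+a(y,t)P^{q-2}$. Since $\eta_2=Pe$,
\[
J_2=\sigma\Pi+\lambda\,e\otimes e\quad\text{with}\quad(p-1)\sigma\le\lambda\le(q-1)\sigma.
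\]
The condition $q\le p+1$ enters through the inequalities
\begin{equation}\label{eq:gap}
\max\{1,P,P^{q-1}\}\le P^p\le\sigma P^2.
\end{equation}
On the segment from $\eta_2$ to $\eta_1$ we have $|D^2_\xi A_2|\le C\sigma/P$. So by \eqref{eq:a} and \eqref{eq:gap},
\begin{equation}\label{eq:J}
|J_1-J_2|\le C|a(x,t)-a(y,t)|P^{q-2}+C\frac\sigma P|\eta_1-\eta_2|\le C\sigma rP.
\end{equation}
As $J_2\ge\min\{1,p-1\}\sigma I$, there is $C_1>0$ such that $J_1\ge\vartheta J_2$, where $\vartheta:=1-C_1rP$. We require $K\ge2C_1$, so that $1/2\le\vartheta<1$, and set
\[
M:=\vartheta^2\sigma\Pi.
\]
This field has the regularity required in Lemma \ref{lem:comparison}, and $0\le M\le\vartheta^2J_2\le\vartheta J_i$ for $i=1,2$. Hence \eqref{eq:C1} holds with $\theta:=\max_S\vartheta<1$.

\textbf{Step 4: Verification of \eqref{eq:C2}.} Almost everywhere,
\[
\dv_x[A_1(\eta_1)]-\dv_y[A_2(\eta_2)]\le\tr(J_1D_x^2\Phi)+\tr(J_2D_y^2\Phi)+\Lambda\left(|\eta_1|^{q-1}+|\eta_2|^{q-1}\right).
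\]
Also $H_2(\eta_2)=\sigma P^2$ and $H_1(\eta_1)\le C(\sigma P^2+rP^q)$, where $rP^q\le P^{q-1}$. So by \eqref{eq:gap}, every term of $\mathcal R$ that does not contain second derivatives of $\Phi$ is at most $C\sigma P^2$. Using \eqref{eq:hess} and $|J_1|+|M|\le C\sigma$, we obtain
\[
\mathcal R\le2\tr\big((J_2-M)Z\big)+\tr\big((J_1-J_2)Z\big)+C\sigma P^2.
\]
The middle term is at most $C\sigma P^2$, by \eqref{eq:J} and $|Z|\le P/r$. Since $1-\vartheta^2\le2C_1rP$,
\[
\tr\big((J_2-M)Z\big)=(N-1)(1-\vartheta^2)\sigma\frac Pr-K\lambda P^2\le\big(C-(p-1)K\big)\sigma P^2.
\]
Altogether $\mathcal R\le\big(C_2-2(p-1)K\big)\sigma P^2$. We now take
\[
K:=\max\Big\{16,\ 2C_1,\ \frac{C_2+1}{2(p-1)}\Big\}.
\]
Then $\mathcal R\le-\sigma P^2\le-1$, and Lemma \ref{lem:comparison} gives $w\le0$ in $\mathcal O$.

Finally, let $x,y\in B_{3/4}$ be distinct and $t\in(-1/2,0)$, so that $\zeta(x,t)=1$. Letting $\varepsilon\to0$, we get
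\[
u(x,t)-u(y,t)\le\frac1K\log\Big(1+\frac r\rho\Big)\le\frac r{K\rho}=c_N\Theta|x-y|.
\]
Interchanging $x$ and $y$ completes the proof.
\end{proof}

\begin{rem}
Under \eqref{eq:G}, exponential dependence on $\omega$ cannot be avoided. For $L>0$, the function $u=\operatorname{sgn}(x_1)\log(1+L|x_1|)$ solves $\partial_tu-\Delta u=\operatorname{sgn}(x_1)|Du|^2$, and $|Du(0)|=L=e^{\omega/2}-1$.
\end{rem}

\section{H\"older continuity in time and completion of the proofs}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L:=c_Ne^{K\omega}$. By Proposition \ref{prop:lip} we have $|Du|\le L$ in $B_{3/4}\times(-1/2,0)$, and hence $|\bA|+|F|\le C(p,q,\Lambda,L)$ there. For $h\le1/4$, this and \eqref{eq:moll} give
\[
|u-u_h|\le Lh\quad\text{and}\quad|\partial_tu_h|\le C/h\qquad\text{in }B_{1/2}\times(-1/2,0),
\]
with $C=C(N,p,q,\Lambda,L)$. For $x\in B_{1/2}$ and distinct $s,t\in(-1/2,0)$, the choice $h=|t-s|^{1/2}/4$ yields
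\[
|u(x,t)-u(x,s)|\le2Lh+\frac{C|t-s|}h\le(L+4C)|t-s|^{1/2}.
\]
Together with Proposition \ref{prop:lip}, this is the asserted estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SS}]
We have $|\xi|^{\beta_1}\le1+|\xi|^p$ and $|\xi|^{\beta_2}\le1+|\xi|^q$. So \eqref{eq:a} and \eqref{eq:G} hold with
\[
\Lambda=\max\big\{1,\ \|a\|_{L^\infty},\ \|Da\|_{L^\infty},\ C_f(2+\|a\|_{L^\infty})\big\}.
\]
Theorem \ref{thm:main} applies, and $|t-s|^{1/2}\le|t-s|^\alpha$ because $\alpha\le1/2$ and $|t-s|<1$.
\end{proof}

\section{Remarks on multi-phase equations}\label{sec:multi}

The same proof covers the multi-phase equation of \cite[Section 6]{SS25}, with any finite number of phases. Let
\[
A(z,\xi)=|\xi|^{p-2}\xi+\sum_{j=1}^na_j(z)|\xi|^{q_j-2}\xi,\qquad p\le q_j\le p+1,
\]
where each $a_j$ satisfies \eqref{eq:a}. Put $H(z,\xi)=A(z,\xi)\cdot\xi$ and $q=\max_jq_j$, and assume $|f|\le\Lambda(1+H)$. In \eqref{eq:jensen} one takes the infimum of each $a_j$ separately, and in Section \ref{sec:lip} one sets $\sigma=P^{p-2}+\sum_ja_j(y,t)P^{q_j-2}$. Nothing else changes, except that the constants also depend on $n$.

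\end{document}
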